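# Sharp continuity criteria for parabolic double-phase equations via nonlinear potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the modulus of continuity of bounded weak solutions to parabolic double-phase equations by a nonlinear potential of the data. The estimate holds for all exponents $1<p\le q$, for time-dependent measures, and for modulating coefficients that are merely measurable in time. For time-independent data and $p>\frac{2n}{n+1}$ it yields a double-phase Kato condition, which is also necessary for stationary solutions with nonnegative data. For $p\le\frac{2n}{n+1}$ we show that the Kato condition does not imply continuity, and we find the exact exponent of the condition that replaces it.

## 1. Introduction

This paper deals with bounded weak solutions of equations modelled on

$$\partial_tu-\operatorname{div}\big[|Du|^{p-2}Du+a(x,t)|Du|^{q-2}Du\big]=\mu \tag{1.1}$$

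in $\Omega_T=\Omega\times(0,T)$, where $a\ge0$ and $\mu$ is a signed Radon measure. For $\mu=0$ and Hölder continuous $a$, Hölder estimates are due to Buryachenko and Skrypnik [6] and to Kim, Moring and Särkiö [11]; see also [19]. Hwang and Lieberman [9] treated Orlicz growth that is either degenerate or singular. Skrypnik and Voitovych [21] proved continuity at each point where a generalized Orlicz function is eventually of one of these two types, assuming regularity in both $x$ and $t$. Measurable dependence on time is allowed in the gradient estimates of Antonini [1] and Oh [18], which concern differentiable vector fields that are regular in $x$.

The potential theory of such equations starts from the Wolff potential estimate of Kilpeläinen and Malý [10]. Elliptic versions for nonstandard growth are in [2, 4], and parabolic $p$-Laplace equations are studied in [15, 16, 17, 20]. The closest result to ours is that of Li [12]. It gives the continuity of bounded solutions with $|Du|\in L^q_{\rm loc}$ when

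$$2<p<n,\qquad p<q\le p+\alpha,\qquad a\in C^{\alpha,\alpha/2},$$

and $\mu=f(x)$ lies in the Kato class $K_p$ of the $p$-Laplacian. The optimal condition on the data is left open there.

We extend this theorem to all $p>1$, to the natural energy class, and to time-dependent measures. No regularity of $a$ in time is needed, and $K_p$ is replaced by a larger class adapted to both phases. The exponent $\frac{2n}{n+1}$ turns out to be a threshold: at and below it there are bounded discontinuous solutions with $0\le f=f(x)\in K_p$. The proof covers generalized Orlicz growth. As far as we know, the resulting Hölder estimate is new even for $\mu=0$, both for mixed degenerate and singular Orlicz growth and for coefficients $a$ that are measurable in time.

We use DiBenedetto's intrinsic scaling [7] and the Kilpeläinen–Malý iteration, with test functions adapted from [12, 15, 17]. The regularization in space follows an idea of [5]. The main new device is a chain of short time intervals, each measured by the intrinsic time of a different level. It replaces both the phase analysis and the distinction between degenerate and singular equations. The comparison of consecutive levels in Section 5 is related to the Chen–DiBenedetto argument [7, Chapter IV]. A different unified approach for $p$-growth is in [13].

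Section 2 states the results. Section 3 contains the energy estimates and sets up two alternatives, which are treated in Sections 4 and 5. The continuity estimates are proved in Section 6 and their sharpness in Section 7.

## 2. Statement of the main result

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and bounded. Balls are open, $z=(x,t)$, $p'=\frac p{p-1}$, and $Q_{\rho,\Theta}(z_0)=B_\rho(x_0)\times(t_0-\Theta,t_0)$. A radius is *dyadic* if it equals $2^{-j}$ for an integer $j\ge0$.

Fix $1<p\le q<\infty$ and $L\geq1$. Let $H:\Omega_T\times[0,\infty)\to[0,\infty)$ be a Borel function with $H(z,0)=0$ such that

- **(H1)** $H(z,\sigma)/\sigma^p$ is nondecreasing and $H(z,\sigma)/\sigma^q$ is nonincreasing in $\sigma$;
- **(H2)** $L^{-1}\le H(z,1)\le L$;
- **(H3)** $H(x,t,\sigma)\le LH(y,t,\sigma)$ whenever $1\le\sigma\le|x-y|^{-1}$.

Put $h(z,\sigma)=H(z,\sigma)/\sigma$ and $h(z,0)=0$. The double-phase function $H=\sigma^p+a(z)\sigma^q$ satisfies (H1)–(H3) if $a\ge0$ is a bounded Borel function and

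$$a(x,t)\le L_0\big(a(y,t)+|x-y|^{q-p}\big). \tag{2.1}$$

This holds if $a(\cdot,t)\in C^\alpha$ uniformly in $t$ and $q\le p+\alpha$. We consider

$$\partial_tu-\operatorname{div}A(z,u,Du)=\mu, \tag{2.2}$$

where, for some $0\le g\in L^{p'}_{\rm loc}(\Omega_T)$,

$$\langle A(z,u,\xi),\xi\rangle\ge C_0H(z,|\xi|),\qquad |A(z,u,\xi)|\le C_1h(z,|\xi|)+g(z). \tag{2.3}$$

**Definition 2.1.** A *bounded weak solution* is a function $u\in L^\infty(\Omega_T)$ with a weak spatial gradient such that $H(\cdot,|Du|)\in L^1_{\rm loc}(\Omega_T)$, the field $A(\cdot,u,Du)$ is measurable, and (2.2) holds in distributions.

Set $M=1+2\|u\|_\infty$ and $p_*=\frac{2n}{n+1}$, and let

$$s=\begin{cases}0,&p>p_*,\\ \text{any fixed number in }(0,1),&p=p_*,\\ 2-p-\frac pn,&p<p_*.\end{cases}$$

Thus $0\le s<1$. The *data* are $n,p,q,L,C_0,C_1,M,s$, together with $L_0$ when it occurs. The letters $\gamma$ and $c$ denote positive constants depending only on the data.

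The *intrinsic length* of a time interval $I$ is

$$\tau_{x,r,d}(I)=\frac1{d^2}\int_IH\Big(x,t,\frac dr\Big)dt .$$

For $r\le d\le M$, let $Q(z_0;r,d)$ and $Q^*(z_0;r,d)$ be the cylinders $B_r(x_0)\times I$, with $I$ ending at $t_0$, for which $\tau_{x_0,r,d}(I)$ equals $1$ and $(M/d)^s$ respectively. Since $H(z,d/r)\ge d/(Lr)$,

$$Q(z_0;r,d)\subset Q^*(z_0;r,d)\subset Q_{r,LMr}(z_0).$$

Put $m_r(E)=|\mu|(E)+r^{-1}\iint_Eg$. With $\sup\emptyset=0$, define

$$D_\varepsilon(z,r)=\sup\big\{d\in[r,M]:\ m_r(Q^*(z;r,d))>\varepsilon dr^n\big\},\qquad P_\varepsilon(z,\rho)=\sum_{r\le\rho,\ r\text{ dyadic}}D_\varepsilon(z,r).$$

This is an intrinsic potential in the spirit of [17]. For $H=\sigma^2$ and $g=0$ it is dominated by a multiple of the caloric Riesz potential of $|\mu|$.

**Theorem 2.2.** *Assume (H1)–(H3) and (2.3), and let $u$ be a bounded weak solution of (2.2). Put $\bar q=\max\{q,2\}$. There are positive constants $\varepsilon_0,\beta,b_0,\gamma$, depending only on the data, such that*

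$$\operatorname*{ess\,osc}_{Q_{r,b_0r^{\bar q}}(z_0)}u\le\gamma\Big[\Big(\frac r\rho\Big)^\beta+\rho+\sup_{z\in\overline{Q_{\rho,LM\rho}(z_0)}}P_{\varepsilon_0}(z,\rho)\Big] \tag{2.4}$$

*whenever $0<r\le\rho\le1$ and $Q_{3\rho,2LM\rho}(z_0)\Subset\Omega_T$. In particular, $u$ is continuous if $P_{\varepsilon_0}(\cdot,\rho)\to0$ locally uniformly as $\rho\to0$. It is locally Hölder continuous if $\mu=0$ and $g=0$.*

For time-independent data the potential can be made explicit. Let $H=\sigma^p+a\sigma^q$ satisfy (2.1). Suppose that $g=g(x)$ and $|\mu|\le|f|\otimes dt$ for a Radon measure $f$ on $\Omega$. In general we put $a_*(x,t)=\inf_{t'}a(x,t')$. If in addition

$$a(x,t)\le L_0\big(a(x,t')+|t-t'|^{\frac{q-p}p}\big), \tag{2.5}$$

we put $a_*=a$ instead. Define

$$\mathcal F(x,r)=\frac{|f|(B_r(x))}{r^{n-1}}+\frac1{r^n}\int_{B_r(x)}g,$$

$$\mathbf W_\theta(z,\rho)=\int_0^\rho\Big[r\min\Big\{\mathcal F(x,r)^{\frac1{p-1}},\Big(\frac{\mathcal F(x,r)}{a_*(z)}\Big)^{\frac1{q-1}}\Big\}\Big]^\theta\frac{dr}r .$$

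The second entry of the minimum is omitted when $a_*(z)=0$.

**Theorem 2.3.** *In this setting $P_{\varepsilon_0}(z,\rho)\le\gamma\mathbf W_\theta(z,2\rho)$ with $\theta=\frac{p-1}{p-1+s}$. Hence every bounded weak solution is continuous if $\mathbf W_\theta(\cdot,\rho)\to0$ locally uniformly, where*

$$\theta=1\ \text{ if }p>p_*,\qquad 0<\theta<1\ \text{ if }p=p_*,\qquad\theta=\frac{n(p-1)}{n-p}\ \text{ if }p<p_*.$$

The next theorem shows in what sense this is optimal.

**Theorem 2.4.** *Let $g=0$.*

*(i) Let $a$ and $A$ be independent of $t$, let $f\ge0$, and let $u=u(x)$ be a bounded weak solution with $\mu=f\otimes dt$. If $\rho\le1$ and $B_{4\rho}(x_0)\Subset\Omega$, then*

$$\mathbf W_1(x_0,\rho)\le\gamma\Big(\operatorname*{ess\,osc}_{B_{4\rho}(x_0)}u+\rho\Big).$$

*(ii) Let $a\equiv0$ and $1<p<n$. Suppose that $\theta>\min\{1,\frac{n(p-1)}{n-p}\}$, or that $\theta=1$ and $p=p_*$. Then there are $f=f(x)\in L^1$ with $\sup_x\mathbf W_\theta(x,\rho)\to0$, a measurable coefficient $\mathsf c(x,t)$ bounded between two positive constants, and a bounded discontinuous weak solution of*

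$$\partial_tu-\operatorname{div}\big(\mathsf c(x,t)|Du|^{p-2}Du\big)=f. \tag{2.6}$$

*If $\theta\le1$, one can take $f\ge0$.*

**Remark 2.5.** The hypotheses of [12] imply (2.1), (2.5) and $\theta=1$. Let $F_p,G_p,F_q,G_q$ be the potentials used there. By Hölder's inequality,

$$\mathbf W_1\le\gamma\min\big\{F_p+G_p,\ a(z)^{-\frac1{q-1}}(F_q+G_q)\big\}.$$

Taking $\rho=\sqrt r$ in (2.4) therefore gives estimates of the form found in both theorems of [12]. When $a\equiv0$ and $g=0$, the condition $\sup_x\mathbf W_1(x,\rho)\to0$ is the definition of $K_p$.

**Remark 2.6.** Necessity is proved only for stationary solutions with nonnegative $f$. We do not claim that the conditions on $g$, or on general time-dependent measures, are necessary. The ellipticity ratio in Theorem 2.4(ii) depends on $\theta$.

## 3. Caccioppoli inequalities

For $\xi\ge0$, $\sigma>0$ and $0<\varepsilon\le1$, condition (H1) gives

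$$h(z,\xi)\sigma\le\varepsilon H(z,\xi)+\varepsilon^{1-q}H(z,\sigma), \tag{3.1}$$

$$H(z,\sigma)(\xi/\sigma)^p\le H(z,\xi)+H(z,\sigma). \tag{3.2}$$

To check these, compare $\sigma$ with $\varepsilon\xi$ and with $\xi$ respectively. Moreover $H(z,\cdot)$ is locally Lipschitz, with $0\le\sigma\partial_\sigma H\le qH$. For $\Gamma\ge1$ we have

$$H(x,t,\sigma)\le L^2\Gamma^qH(y,t,\sigma)\qquad\text{if }1\le\sigma\le\Gamma/|x-y|. \tag{3.3}$$

This follows from (H3) applied to $\sigma/\Gamma$ when $\sigma\ge\Gamma$, and from (H2) otherwise.

Call $t$ a *good time* if it is a Lebesgue point of $t\mapsto u(\cdot,t)\in L^1(\Omega)$. Almost every time is good.

**Lemma 3.1.** *Let $t'<t''$ be good times, and let $B$ be a ball of radius $r$ with $B\times(t',t'')\Subset\Omega_T$. Let $\zeta(x),\vartheta(t)\in[0,1]$ be Lipschitz, with $\zeta=0$ on $\partial B$ and $|D\zeta|\le2/r$. Put $O=B\times\{t\in(t',t''):\vartheta>0\}$. Let $\Phi\in C^{1,1}(\mathbb R)$ be convex and of class $C^2$ away from one point, and suppose $|\Phi'(u)|\le K$ in $O$. Then*

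$$\begin{aligned}\int_B\Phi(u)\zeta^q\vartheta\,dx\Big|_{t'}^{t''}&+C_0\iint_O\Phi''(u)H(z,|Du|)\zeta^q\vartheta\\&\le\iint_O\Phi(u)\zeta^q\vartheta'+\frac\gamma r\iint_O|\Phi'(u)|h(z,|Du|)\zeta^{q-1}\vartheta+\gamma Km_r(O).\end{aligned}$$

*Proof.* Write $\mathbf A=A(\cdot,u,Du)$ and $E=H(\cdot,|Du|)$. Assume first that $\Phi\in C^2$, and take $\varphi\in C_0^\infty(O)$ with $0\le\varphi\le1$. A subscript $\delta$ denotes mollification in $x$.

Mollify (2.2) in both $x$ and $t$, and multiply by $\varphi$ times $\Phi'$ of the mollified solution. Then remove the mollification in $t$, which is possible because $|Du_\delta|\le\gamma/\delta$. For small $\delta$ we obtain

$$\iint-\Phi(u_\delta)\partial_t\varphi+\big\langle\mathbf A_\delta,D(\Phi'(u_\delta)\varphi)\big\rangle\le K|\mu|(O). \tag{3.4}$$

Fix $(x,t)$ and put $\sigma=|Du_\delta(x,t)|$. If $\sigma\ge1$, then (3.3) and (3.1) give

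$$H(x,t,\sigma)\le\gamma\big(h(\cdot,t,\sigma)|Du|\big)_\delta(x)\le\gamma\varepsilon H(x,t,\sigma)+\gamma\varepsilon^{1-q}E_\delta(x,t).$$

Choosing $\varepsilon$ small, we find in all cases

$$H(z,|Du_\delta|)\le\gamma(1+E_\delta). \tag{3.5}$$

Another use of (3.1) and (3.3) yields

$$|\mathbf A_\delta||Du_\delta|\le\gamma(1+E_\delta)+g_\delta|Du_\delta|.$$

The right-hand side converges in $L^1_{\rm loc}$, because $Du\in L^p_{\rm loc}$ and $g\in L^{p'}_{\rm loc}$. By Vitali's theorem we may let $\delta\to0$ in (3.4).

The resulting inequality extends to the stated $\Phi$ by approximation, since $Du=0$ a.e. on each level set of $u$. Finally let $\varphi$ approximate $\zeta^q\vartheta\mathbf 1_{(t',t'')}$ and apply (2.3). ∎

If $p\ge2$, then (H1) remains true with $p$ replaced by any number in $(p_*,2)$, and neither $s$ nor the potential changes. So **in the rest of the proof of Theorem 2.2 we assume $p<2\le n$.**

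We now set up the alternatives. They involve constants $c_0,\kappa\in(0,\frac14]$, $\nu_0\in(0,1)$ and $N\in\mathbb N$. Lemma 4.1 fixes $c_0$ and $\nu_0$. We then fix $\kappa$, then $N$, and finally $\varepsilon_0$, subject to

$$\varepsilon_0\le2^{-(N+1)(n+2)}\kappa/N. \tag{3.6}$$

Until Section 6, the constants $\gamma$ and $c$ do not depend on $\kappa$, $N$ or $\varepsilon_0$.

Let $R$ be dyadic, $\omega\le M$, and $Q_0=Q(z_0;R,\omega)$. Assume that

$$\underline u\le u\le\overline u=\underline u+\omega\ \text{ in }Q_0,\qquad\omega\ge2^{N+8}\Big(R+\sup_{\overline{Q_0}}P_{\varepsilon_0}(\cdot,R)\Big). \tag{3.7}$$

For $1\le j\le N+1$ put

$$r=2^{-N-1}R,\qquad k_j=2^{-j}\omega,\qquad\tau_j=\tau_{x_0,r,k_j}.$$

As measures on the time axis, these satisfy $\tau_j\ge\tau_{x_0,R,\omega}$ and $\tau_{j+1}\le4\tau_j$. Working backwards from $t_0$, choose good times $T_1<\dots<T_{N+1}<t_0$ with

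$$\tfrac34c_0\le\tau_{N+1}(T_{N+1},t_0)\le c_0,\qquad\frac\kappa N\le\tau_j(T_j,T_{j+1})\le\frac{2\kappa}N\quad(1\le j\le N).$$

This can be done inside $Q_0$ because $c_0+2\kappa<1$. With $\zeta=1-|x-x_0|/r$, define

$$v_j^+=\Big(1-\frac{\overline u-u}{k_j}\Big)_+,\qquad v_j^-=\Big(1-\frac{u-\underline u}{k_j}\Big)_+,\qquad y_j^\pm(t)=\frac1{|B_r|}\int_{B_r(x_0)}(v_j^\pm)^2\zeta^q\,dx .$$

Then $0\le y^\pm_{j+1}\le y^\pm_j<1$.

**Lemma 3.2.** *There is $\gamma_1\ge1$, depending only on the data, with the following property. For $1\le j\le N$, $i\in\{j,j+1\}$, and good times $T_j\le t'\le t''\le T_{j+1}$,*

$$y_i^\pm(t'')+\frac c{r^n}\int_{t'}^{t''}\!\!\int_{B_r(x_0)}|rDv_i^\pm|^p\zeta^q\,dx\,d\tau_i\le y_i^\pm(t')+\frac{\gamma_1\kappa}N .$$

*Proof.* Apply Lemma 3.1 with $\Phi(u)=(v_i^\pm)^2$, $\vartheta=1$ and $K=2/k_i$. Use (3.1) with $\sigma=k_i/r$ and $\varepsilon=c\zeta$ to absorb the gradient on the right. Use (3.2) to bound the gradient term on the left from below. After division by $|B_r|$, inequality (3.3) shows that the errors from both steps are at most $\gamma\tau_i(t',t'')\le\gamma\kappa/N$.

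By (3.7) we have $R\le\omega\le M$ and $\omega>D_{\varepsilon_0}(z_0,R)$. Hence $m_R(Q_0)\le\varepsilon_0\omega R^n$, and (3.6) gives $m_r(Q_0)/(k_ir^n)\le\kappa/N$. ∎

Exactly one of the following holds.

- **The first alternative.** For some $j\le N$, some good $t\in[T_j,T_{j+1}]$ and one of the two signs, $y_j^\pm(t)\le\nu_0$.
- **The second alternative.** For all $j\le N$ and all good $t\in[T_j,T_{j+1}]$, both $y_j^+(t)>\nu_0$ and $y_j^-(t)>\nu_0$.

## 4. The first alternative

Write $k=k_{N+1}$ and $\hat t=T_{N+1}$, and let

$$Q'=B_{r/4}(x_0)\times\big\{t\in(\hat t,t_0):\ \tau_{N+1}(\hat t,t)>c_0/2\big\}.$$

The key step is a De Giorgi-type lemma that needs smallness at only one time.

**Lemma 4.1.** *There are $c_0,\nu_0,\chi>0$, depending only on the data, such that the following holds if $\varepsilon_0\le\chi$. If $y^+_{N+1}(\hat t)\le2\nu_0$, then $u\le\overline u-k/2$ a.e. in $Q'$. If $y^-_{N+1}(\hat t)\le2\nu_0$, then $u\ge\underline u+k/2$ a.e. in $Q'$.*

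*Proof.* The second statement is the first one for $-u$. Fix $z_1=(x_1,t_1)\in Q'$ such that $t_1$ is good and $x_1$ is a Lebesgue point of $u(\cdot,t_1)$.

Step 1: *Levels and cylinders.* For $i\ge0$ let $r_i=2^{-i-2}r$, $B_i=B_{r_i}(x_1)\subset B_{r/2}(x_0)$, and

$$d_i=\frac k{40}\Big(\frac89\Big)^i+\sum_{j\ge0}\Big(\frac89\Big)^{|i-j|}D_{\varepsilon_0}(z_1,r_j).$$

By (3.7), $k\ge128\,(R+P_{\varepsilon_0}(z_1,R))$. Therefore

$$\frac89\le\frac{d_{i+1}}{d_i}\le\frac98,\qquad d_i\ge r_i,\qquad d_i>D_{\varepsilon_0}(z_1,r_i),\qquad\sum_id_i\le\frac{9k}{40}+\frac{17k}{128}<\frac k2 .$$

Set $l_0=\overline u-k$, $l_{i+1}=l_i+d_i$, $K_i=k/d_i$, and

$$W_i=1+\frac{(u-l_i)_+}{d_i}\in[1,2K_i].$$

Let $\varsigma_i=\tau_{x_1,r_i,d_i}$, and define

$$\vartheta_i(t)=\min\Big\{1,\ 4\big(1-K_i^{-s}\varsigma_i(t,t_1)\big)_+\Big\},\qquad I_i=\{t\in(\hat t,t_1):\vartheta_i(t)>0\}.$$

The measure $K_i^{-s}\varsigma_i$ has density $k^{-s}d_i^{s-2}H(x_1,t,d_i/r_i)$. Since $(\frac89)^2\cdot\frac{16}9>\frac43$,

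$$K_{i+1}^{-s}\varsigma_{i+1}\ge\tfrac43K_i^{-s}\varsigma_i. \tag{4.1}$$

Thus $\vartheta_i=1$ on $I_{i+1}$. Also $B_i\times I_i\subset Q^*(z_1;r_i,d_i)$, because $k\le M$. Hence

$$m_{r_i}(B_i\times I_i)\le\varepsilon_0d_ir_i^n. \tag{4.2}$$

Let $\lambda=\min\{\frac p{nq},s\}$ if $s>0$, and $\lambda=\min\{\frac p{nq},p+\frac pn-2\}$ if $s=0$. In both cases $\lambda>0$. For $1\le W\le2K_i$ put

$$b_i(W)=W^{-\lambda}+\Big(\frac W{K_i}\Big)^\lambda,\qquad\Psi_i(t,W)=\frac{H(x_1,t,Wd_i/r_i)}{H(x_1,t,d_i/r_i)}\,\frac{b_i(W)}W .$$

Then $b_i\le3$, $|\partial_W\Psi_i|\le\gamma\Psi_i/W$, and

$$\int_1^{2K_i}b_i(W)\frac{dW}W\le\frac3\lambda,\qquad b_i^{-q}\le W^{p/n},\qquad K_i^{-s}W\le2\Psi_iW^{p/n}. \tag{4.3}$$

For the last inequality, note that $\Psi_iW^{p/n}\ge W^{p-1+p/n}b_i$. If $s=0$, this is at least $W$. If $s>0$, it is at least $W^{1-s}(W/K_i)^\lambda\ge\frac12K_i^{-s}W$. This inequality is what dictates the value of $s$.

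We shall estimate

$$Y_i=\frac1{r_i^n}\int_{I_i}\int_{B_i\cap\{u>l_i\}}\Psi_i(t,W_i)W_i^{p/n}\,dx\,d\varsigma_i,\qquad Z_i=\frac{\vartheta_i(\hat t)}{r_i^n}\int_{B_i}\big(W_i(x,\hat t)-1\big)dx .$$

Step 2: *Energy estimate.* Let $\zeta_i$ be a cutoff in $B_i$ that equals $1$ on $B_{i+1}$, with $|D\zeta_i|\le2/r_i$. Define $\Phi\in C^{1,1}$ by $\Phi(u)=0$ for $u\le l_i$ and

$$\Phi''(u)=\frac{b_i(W_i)}{d_i^2W_i}\qquad\text{for }u>l_i.$$

By (4.3), $0\le\Phi'\le\gamma/d_i$ and $\Phi\le\gamma(W_i-1)$ for $u\le\overline u$. Moreover $\Phi\ge cW_i$ where $W_i\ge2$.

Put $\sigma=W_id_i/r_i\in[1,2M/r_i]$. On $\{u>l_i\}$, apply (3.1) with $\varepsilon=cb_i\zeta_i$, followed by (3.3). This gives

$$\frac\gamma{r_id_i}h(z,|Du|)\zeta_i^{q-1}\le\frac{C_0}2\Phi''(u)H(z,|Du|)\zeta_i^q+\gamma\frac{b_i^{1-q}}{d_i^2W_i}H(x_1,t,\sigma).$$

By (4.3), the integral of the last term is at most $\gamma r_i^nY_i$. The same bound holds for the integral of $\Phi\vartheta_i'$, since $\vartheta_i'\,dt\le4K_i^{-s}d\varsigma_i$. Lemma 3.1 and (4.2) now yield

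$$\sup_t\frac{\vartheta_i(t)}{r_i^n}\int_{B_{i+1}\cap\{W_i\ge2\}}W_i\,dx+\frac1{r_i^n}\iint\Phi''(u)H(z,|Du|)\zeta_i^q\vartheta_i\,dx\,dt\le\gamma(Y_i+Z_i+\varepsilon_0). \tag{4.4}$$

The supremum is over good $t\in(\hat t,t_1]$.

Step 3: *A recursive inequality.* Let

$$U=\Psi_i(t,W_i)^{1/p}\min\{W_i-1,1\}\,\zeta_i^{q/p}.$$

Then

$$|r_iDU|^p\le\gamma\Psi_i\big(1+\zeta_i^q(|Du|/\sigma)^p\big)\mathbf 1_{\{u>l_i\}}.$$

By (3.2), (3.3) and (4.4),

$$\frac1{r_i^n}\int_{I_{i+1}}\int_{B_i}|r_iDU|^p\,dx\,d\varsigma_i\le\gamma(Y_i+Z_i+\varepsilon_0). \tag{4.5}$$

Consider the set $E(t)=B_{i+1}\cap\{u>l_{i+1}\}=B_{i+1}\cap\{W_i>2\}$. On it $U^p=\Psi_i$, so the Hölder and Sobolev inequalities give

$$\int_{E(t)}\Psi_iW_i^{p/n}dx\le\gamma\int_{B_i}|DU|^pdx\,\Big(\int_{E(t)}W_i\,dx\Big)^{p/n}.$$

On $E(t)$ we also have $\frac12W_i\le W_{i+1}\le2W_i$. Hence $\Psi_{i+1}(t,W_{i+1})\,d\varsigma_{i+1}\le\gamma\Psi_i(t,W_i)\,d\varsigma_i$ there. Integrating over $I_{i+1}$ and using (4.4) and (4.5), we obtain

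$$Y_{i+1}\le\gamma_2(Y_i+Z_i+\varepsilon_0)^{1+p/n}, \tag{4.6}$$

where $\gamma_2$ is independent of $i$, $c_0$ and $\nu_0$.

Step 4: *Choice of the constants.* Fix $\chi\in(0,1)$ with $\gamma_2(3\chi)^{1+p/n}\le\chi$.

Since $2\le K_0\le40$, the measures $\varsigma_0$ and $\tau_{N+1}$ are comparable by (3.3), and $Y_0\le\gamma c_0$. Fix $c_0$ so that $Y_0\le\chi$.

By (4.1), $K_i^{-s}\varsigma_i(\hat t,t_1)\ge c\,c_0(4/3)^i$. Thus $Z_i=0$ for $i>i_0$, where $i_0$ depends only on the data. For $i\le i_0$,

$$Z_i\le\frac{\gamma}{r^n}\int_{B_{r/2}(x_0)}v^+_{N+1}(x,\hat t)\,dx\le\gamma\nu_0^{1/2}.$$

Fix $\nu_0$ so that this is at most $\chi$.

Now (4.6) gives $Y_i\le\chi$ for all $i$. By (4.4) at $t=t_1$,

$$r_i^{-n}\int_{B_{i+1}}\big(u(x,t_1)-l_{i+1}\big)_+dx\le\gamma d_i\to0.$$

Hence $u(z_1)\le\lim l_i\le\overline u-k/2$. ∎

We now fix $\kappa=\nu_0/(4\gamma_1)$.

**Proposition 4.2.** *If $\varepsilon_0\le\chi$ and the first alternative holds, then*

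$$\operatorname*{ess\,osc}_{Q'}u\le(1-2^{-N-2})\,\omega.$$

*Proof.* Suppose that $y_j^\pm(t)\le\nu_0$. Apply Lemma 3.2 on $[t,T_{j+1}]$ and on each later interval, using $y^\pm_{i+1}\le y^\pm_i$ at the endpoints. After at most $N$ steps we reach $y^\pm_{N+1}(\hat t)\le\nu_0+\gamma_1\kappa\le2\nu_0$. Lemma 4.1 then applies. ∎

## 5. The second alternative

**Lemma 5.1.** *If $N$ is large enough in terms of the data, the second alternative cannot occur.*

*Proof.* Suppose that it holds. Fix $j\le N$ and a good $t\in[T_j,T_{j+1}]$ with $u(\cdot,t)\in W^{1,p}(B_r(x_0))$. On the ball $B'=\{\zeta>\nu_0/2\}$, both $(v_j^+)^2$ and $(v_j^-)^2$ have mean value at least $\nu_0/2$. Since $k_j\le\omega/2$, we have $v_j^+v_j^-=0$. So $v=v_j^+$ vanishes on a fraction at least $\nu_0/2$ of $B'$.

Apply Poincaré's inequality to $\int_0^v\xi^2(1-\xi)\,d\xi$, which is at least $v^3/12$. We get

$$c\le r^{-n}\int_{B'}v^2(1-v)|rDv|\,dx .$$

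From $v_{j+1}^+=(2v-1)_+$ it follows that $v^2(1-v)\le v^2-(v^+_{j+1})^2$. Write $y_j=y_j^+$. Hölder's inequality then gives

$$c\le\big(y_j(t)-y_{j+1}(t)\big)^{p-1}\,r^{-n}\int_{B_r(x_0)}|rDv_j^+|^p\zeta^q\,dx. \tag{5.1}$$

We claim that, for large $N$,

$$y_{j+1}(T_{j+1})\le y_j(T_j)-\frac1N. \tag{5.2}$$

Suppose first that $y_j(t)-y_{j+1}(t)>2/N$ at some good $t\in[T_j,T_{j+1}]$. Apply Lemma 3.2 to $y_j$ before $t$ and to $y_{j+1}$ after $t$. Since $2\gamma_1\kappa\le1$, this proves (5.2).

Otherwise, (5.1) bounds the normalized gradient integral from below by $cN^{p-1}$ for a.e. $t\in[T_j,T_{j+1}]$. Lemma 3.2 then gives

$$y_{j+1}(T_{j+1})\le y_j(T_{j+1})\le y_j(T_j)+\frac{\gamma_1\kappa-c\kappa N^{p-1}}N .$$

This proves (5.2) once $c\kappa N^{p-1}\ge2$.

Summing (5.2) over $j$ yields $y_{N+1}(T_{N+1})\le y_1(T_1)-1<0$, a contradiction. ∎

## 6. Proof of the main result

*Proof of Theorem 2.2.* Fix $N$ as in Lemma 5.1, and then $\varepsilon_0\le\chi$ satisfying (3.6). Put $\eta=1-2^{-N-2}$ and fix a dyadic $\delta\le4^{-N-2}c_0$.

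In the notation of Sections 3 and 4 we have $k/r=\omega/R$. Hence

$$\tau_{x_0,\delta R,\eta\omega}\ge\delta^{-1}4^{-N-1}\tau_{N+1}\ge\frac4{c_0}\tau_{N+1}.$$

Also $\delta R\le r/4$, so $Q(z_0;\delta R,\eta\omega)\subset Q'$. By Proposition 4.2 and Lemma 5.1, assumption (3.7) therefore implies

$$\operatorname*{ess\,osc}_{Q(z_0;\delta R,\eta\omega)}u\le\eta\omega. \tag{6.1}$$

Let $R_0\in(\rho/2,\rho]$ be dyadic, and let $\Pi$ be the sum of the last two terms in the bracket in (2.4). The cylinders $Q^i=Q(z_0;\delta^iR_0,\eta^iM)$ are nested and lie in $Q_{\rho,LM\rho}(z_0)$. We may iterate (6.1) as long as $\eta^iM\ge2^{N+8}\Pi$. Thus, for every $i\ge0$,

$$\operatorname*{ess\,osc}_{Q^i}u\le\max\{\eta^iM,\ 2^{N+8}\Pi\}.$$

Since $H(z,\sigma)\le L\sigma^{\bar q}$ for $\sigma\ge1$, the cylinder $Q^i$ contains $Q_{r,b_0r^{\bar q}}(z_0)$ for all $r\le\delta^iR_0$, where $b_0=L^{-1}M^{2-\bar q}$. This proves (2.4) with $\beta=\ln\eta/\ln\delta$ for $r\le R_0$. The case $r>R_0$ is trivial.

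The estimate is locally uniform in the vertex $z_0$, which gives the continuity statement. The choice $\rho=\sqrt r$ gives the Hölder statement. ∎

*Proof of Theorem 2.3.* Let $r\le d\le M$ and write $Q^*(z;r,d)=B_r(x)\times I$. Then $|I|\le M^2(r/d)^p$. For either definition of $a_*$, it follows that

$$H(x,t',d/r)\ge c\big[(d/r)^p+a_*(z)(d/r)^q\big]\qquad\text{for }t'\in I.$$

Hence $|I|\le\gamma d^{2-s}\big[(d/r)^p+a_*(z)(d/r)^q\big]^{-1}$. We also have $m_r(Q^*)\le|I|\,r^{n-1}\mathcal F(x,r)$. So the inequality $m_r(Q^*)>\varepsilon_0dr^n$ forces

$$d^s\big[(d/r)^{p-1}+a_*(z)(d/r)^{q-1}\big]\le\gamma\mathcal F(x,r).$$

Since $\frac1\theta=1+\frac s{p-1}\ge1+\frac s{q-1}$ and $d\le M$, we conclude that

$$D_{\varepsilon_0}(z,r)^{1/\theta}\le\gamma r\min\big\{\mathcal F^{\frac1{p-1}},(\mathcal F/a_*)^{\frac1{q-1}}\big\}.$$

Finally, $\mathcal F(x,r)\le2^n\mathcal F(x,r')$ for $r\le r'\le2r$. Summing over dyadic $r$ gives the stated bound.

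The same doubling property shows that $\mathbf W_\theta\to0$ implies $\mathbf W_{\theta'}\to0$ for $\theta'>\theta$. When $p=p_*$, every $\theta<1$ is therefore covered by taking $s$ small. ∎

## 7. Sharpness

*Proof of Theorem 2.4(i).* We use the weak Harnack inequality of [3] in its bounded case, whose hypotheses follow from (H1)–(H3). It states that a bounded supersolution $v\ge0$ in $B_{4r}$ satisfies

$$\Big(r^{-n}\int_{B_{2r}}(v+r)^\ell\Big)^{1/\ell}\le\gamma\Big(\operatorname*{ess\,inf}_{B_r}v+r\Big),$$

where $\ell>0$ and $\gamma$ depend on the structure and on a bound for $v$. Our $u$ is a supersolution in the sense of [3]. Indeed, (3.5) and truncation allow every nonnegative, compactly supported test function of finite energy.

All balls below are centred at $x_0$. For $r\le\rho$ put

$$v=u-\operatorname*{ess\,inf}_{B_{4r}}u,\qquad d=r+\operatorname*{ess\,inf}_{B_r}v,\qquad W=1+\frac vd,$$

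$$\lambda=\frac{p-1}{nq},\qquad H_0=H(x_0,d/r),\qquad\Psi=\frac{H(x_0,Wd/r)}{H_0W^{1+\lambda}}.$$

Then $W^{\lambda q(n-1)}\le\Psi\le W^q$ and $r^{-n}\int_{B_{2r}}W^\ell\le\gamma$.

Let $\zeta$ be a cutoff between $B_{\rho_1r}$ and $B_{\rho_2r}$, where $1\le\rho_1<\rho_2\le2$. Test the supersolution inequality with $W^{-\lambda}\zeta^q$, and use (3.1) and (3.3) with $\sigma=Wd/r$. We get

$$\int H(x,|Du|)W^{-1-\lambda}\zeta^q\le\frac{\gamma H_0}{(\rho_2-\rho_1)^q}\int_{B_{\rho_2r}}\Psi. \tag{7.1}$$

Apply the $W^{1,1}$ Sobolev inequality to $\Psi\zeta^q$. By (3.1) and (7.1),

$$\Big(r^{-n}\int_{B_{\rho_1r}}\Psi^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le\frac\gamma{(\rho_2-\rho_1)^q}\,r^{-n}\int_{B_{\rho_2r}}\Psi .$$

The usual interpolation and absorption argument lowers the exponent on the right to $\min\{1,\ell/q\}$. Hence $\int_{B_{3r/2}}\Psi^{n/(n-1)}\le\gamma r^n$.

Now test the equation with $\zeta^q$, where $\rho_1=1$ and $\rho_2=\frac32$. By (3.1) with $\varepsilon=W^{-\lambda}\zeta$, and by (7.1),

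$$f(B_r)\le\frac\gamma r\int h(x,|Du|)\zeta^{q-1}\le\frac{\gamma H_0}d\int_{B_{3r/2}}\Psi W^{\lambda q}\le\gamma r^{n-1}h(x_0,d/r).$$

This means that

$$r\min\big\{\mathcal F^{\frac1{p-1}},(\mathcal F/a(x_0))^{\frac1{q-1}}\big\}\le\gamma\Big(r+\operatorname*{ess\,inf}_{B_r}u-\operatorname*{ess\,inf}_{B_{4r}}u\Big).$$

Sum over $r=4^{-i}\rho$. The infima telescope, and the claim follows. ∎

Part (ii) rests on a storage effect. When $p\le p_*$, the fundamental solution of $\Delta_p$ is not locally integrable. A weak source can thus accumulate a large mass in a thin peak, and a time-dependent coefficient can release that mass quickly.

For the rest of the paper let $\nu=\frac{n-p}{p-1}$, so that $\nu\ge n$ exactly when $p\le p_*$. Define

$$\alpha(R)=\begin{cases}R^\epsilon,\quad0<\epsilon<\nu-n,&\text{if }p<p_*,\\ (1+\ln\frac1R)^{-\epsilon},\quad\epsilon=\epsilon(n)>0\text{ small},&\text{if }p=p_*.\end{cases}$$

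Constants now depend only on $n,p,\epsilon$.

**Lemma 7.1.** *Let $p\le p_*$. There are $\Lambda>1$ and $c_1>0$ with the following property. For every $\delta\in(0,\frac14)$ there exist $S>0$, a coefficient $\Lambda^{-1}\le\mathsf c\le\Lambda$, a function $F=F(x)\ge0$ vanishing outside $B_1$, and a Lipschitz function $w$ on $B_1\times(0,S)$, such that*

$$\partial_tw-\operatorname{div}(\mathsf c|Dw|^{p-2}Dw)\le F,$$

*$w\le0$ on the parabolic boundary, $w(\cdot,S)\ge2c_1$ in $B_{1/2}$, and*

$$\int F\le\gamma\alpha(\delta)^{p-1},\qquad F\le\gamma\alpha(\delta)^{p-1}\max\{\delta,|x|\}^{-n}. \tag{7.2}$$

*Proof.* For $|x|\le1$ and $\delta\le R\le\frac14$, consider the Barenblatt-type profile

$$V(x,R)=\alpha(R)\big(|x|^{p'}+R^{p'}\big)^{-\nu/p'}.$$

Put $\xi=|x|/R$ and

$$\psi(\xi)=\xi^n(1+\xi^{p'})^{-n/p'},\qquad J(\xi)=\int_0^\xi(1+y^{p'})^{-\nu/p'}y^{n-1}dy.$$

Direct differentiation gives

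$$|x|^{n-1}|DV|^{p-1}=(\nu\alpha)^{p-1}\psi(\xi),\qquad-R\,\partial_R\int_0^{|x|}V\,y^{n-1}dy=\alpha R^{n-\nu}E, \tag{7.3}$$

where

$$E=\Big(\nu-n-\frac{R\alpha'}\alpha\Big)J(\xi)+\xi J'(\xi).$$

We claim that $\Lambda^{-1}\le E/\psi\le\Lambda$. If $\nu>n$, then $J$ is comparable to $\psi$, $0\le\xi J'\le\psi$, and the coefficient of $J$ is $\nu-n-\epsilon>0$. If $\nu=n$, then $\xi J'=\psi$ and $J\le\gamma(n)\psi\,(1+\ln\frac1R)$ for $\xi\le1/R$. So $\psi/2\le E\le\psi$ for small $\epsilon$. This proves the claim.

In $B_1$ let

$$F=-2\Delta_pV(\cdot,\delta)=2n(\nu\alpha(\delta))^{p-1}\delta^{p'}\big(|x|^{p'}+\delta^{p'}\big)^{-1-n/p'}.$$

It satisfies (7.2) and has a positive lower bound in $B_1$. For $0\le t\le S_1$ take $\mathsf c=1$ and $w=\frac t{S_1}\big(V(\cdot,\delta)-\alpha(\delta)\big)$. The differential inequality holds if $S_1$ is large.

For $t\ge S_1$, let $R(t)$ increase from $\delta$ according to

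$$\alpha R^{n-\nu-1}\dot R=(\nu\alpha)^{p-1},$$

until it reaches $\frac14$ at a time $S$. Take $\mathsf c=E/\psi$. By (7.3), $V(x,R(t))$ solves $\partial_tV=\operatorname{div}(\mathsf c|DV|^{p-2}DV)$. Since $\alpha$ is increasing, $w=V-\alpha(R(t))$ is a subsolution.

Finally, $w\le0$ on $|x|=1$, and $w(\cdot,S)\ge\alpha(\frac14)\big((\frac43)^\nu-1\big)=:2c_1$ in $B_{1/2}$. ∎

*Proof of Theorem 2.4(ii).* For $\theta>1$ a standard stationary example suffices. In a small ball take $u=\phi(\ln\ln\frac1{|x|})$, where $\phi$ is periodic and $|\phi'|^{p-2}\phi'=\cos$. Since $p<n$, this is a bounded discontinuous weak solution of $-\Delta_pu=f$ with $|f|\le\gamma|x|^{-p}(\ln\frac1{|x|})^{1-p}$. The majorant is radially decreasing near $0$, so

$$\sup_x\mathbf W_\theta(x,\rho)\le\gamma\int_0^\rho\Big(\ln\frac1r\Big)^{-\theta}\frac{dr}r\to0.$$

Now let $\theta\le1$, so that $p\le p_*$.

Step 1: *Rescaled blocks.* If $p<p_*$, choose $\epsilon\in(\nu(1-\theta),\nu-n)$, which is possible because $\theta>n/\nu$, and put $\delta_j=j^{-1/(\nu-\epsilon)}$. If $p=p_*$, put $\delta_j=j^{-1/n}$. The index runs over $j\ge j_0$, with $j_0$ so large that $\delta_j<\frac14$. Let $\lambda_j=1/(j\ln j)$ and $\alpha_j=\lambda_j\alpha(\delta_j)$. In both cases

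$$\sum\lambda_j=\infty,\qquad\sum\alpha_j^\theta<\infty,\qquad\alpha_j\delta_j^{-\nu}\le\frac1{\ln j}. \tag{7.4}$$

Let $x_{j_0}=0$, $\rho_{j_0}=1$ and $x_{j+1}=x_j+\frac13\rho_je_1$, with radii $\rho_j$ to be chosen. Rescale Lemma 7.1, for $\delta=\delta_j$, to the ball $B^j=B_{\rho_j}(x_j)$:

$$w_j=\lambda_jw\Big(\frac{x-x_j}{\rho_j},\frac{\lambda_j^{p-2}t}{\rho_j^p}\Big),\qquad F_j=\frac{\lambda_j^{p-1}}{\rho_j^p}F\Big(\frac{x-x_j}{\rho_j}\Big).$$

The duration $S_j$ of this block tends to $0$ as $\rho_j\to0$.

Put $\Pi_j(x,r)=r^{p-n}\int_{B_r(x)}F_j$. Let $\|\cdot\|$ be the norm of $L^\varkappa((0,\infty),dr/r)$, where $\varkappa=\frac\theta{p-1}>1$. By (7.2),

$$\|\Pi_j(x,\cdot)\|^\varkappa\le\begin{cases}\gamma(\alpha_j\delta_j^{-\nu})^\theta&\text{for all }x,\\ \gamma\alpha_j^\theta&\text{if }|x-x_j|\ge\rho_j/4.\end{cases} \tag{7.5}$$

Also $\Pi_j\le C_j\min\{(r/\rho_j)^p,(\rho_j/r)^{n-p}\}$, with $C_j$ independent of $x$ and $\rho_j$. So there is $K_j>1$, independent of $x$ and $\rho_j$, such that the norm of $\Pi_j$ outside the interval $\mathcal J_j=(\rho_j/K_j,K_j\rho_j)$ is at most $2^{-j}$.

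Fix a radial function $0\le\phi\le1$ with $\phi=1$ on $B_{2/5}$, $\phi=0$ outside $B_{1/2}$, and $\Delta_p\phi$ bounded. It suffices to take $\phi$ nonincreasing with $|\phi'|^{p-1}$ smooth. Put $\Gamma_j=(2c_1\lambda_j)^{p-1}\rho_j^{-p}\|\Delta_p\phi\|_\infty$. Choose the radii inductively, so small that the $\mathcal J_j$ are pairwise disjoint and

$$(K_j+1)\rho_j\le\frac{\rho_{j-1}}{20},\qquad\Gamma_j\sum_{i>j}S_i\le c_1\lambda_j. \tag{7.6}$$

The balls $\hat B^j=B_{\rho_{j-1}/20}(x_j)$ then satisfy

$$\hat B^{j+1}\subset\Big\{\frac{\rho_j}4<|x-x_j|<\frac{2\rho_j}5\Big\}\subset B^j\subset\hat B^j,$$

and they shrink to a point $x_\infty$.

Step 2: *The right-hand side.* Let $f=\sum F_j\in L^1$, and fix $x$. There are three kinds of indices $j>j_0$.

- If $x\notin\hat B^j$, then $\Pi_j(x,\cdot)=0$ on $\mathcal J_j$.
- If $x\in\hat B^{j+1}$, the second bound in (7.5) applies.
- At most one index remains, and for it we use the first bound in (7.5).

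Minkowski's inequality and the disjointness of the $\mathcal J_j$ give, for $i>j_0$,

$$\Big\|\sum_{j\ge i}\Pi_j(x,\cdot)\Big\|\le2^{1-i}+\gamma\Big(\sum_{j\ge i}\alpha_j^\theta+(\ln i)^{-\theta}\Big)^{1/\varkappa}.$$

By (7.4), this tends to $0$ uniformly in $x$ as $i\to\infty$. Each partial sum of $f$ is bounded, so $\sup_x\mathbf W_\theta(x,\rho)\to0$. Since $\theta\le1$, the same holds for $\mathbf W_1$.

Let $\Omega=B_2(0)$. A compactly supported measure with bounded Wolff potential belongs to $W^{-1,p'}(\Omega)$ by [8]. The solution $U\in W_0^{1,p}(\Omega)$ of $-\Delta_pU=f$ is nonnegative, and it is bounded by the Wolff potential estimate of [10].

Step 3: *The solution.* Using (7.4), split the indices into consecutive finite groups $G_1,G_2,\dots$ with

$$c_1\sum_{j\in G_k}\lambda_j>\|U\|_\infty+2.$$

Put $t_k=\sum_{i\ge k}\sum_{j\in G_i}S_j$, so that $t_k\downarrow0$. Divide $(t_{k+1},t_k)$ into consecutive intervals $I_j$ of length $S_j$, for $j\in G_k$, in increasing order of $j$. Translate the $j$-th block in time to $B^j\times I_j$. Let $\mathsf c^0$ be the coefficient of the block on each of these cylinders, and $\mathsf c^0=1$ elsewhere.

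Let $u$ solve (2.6) in $\Omega\times(0,t_1)$, with $u=U$ on the parabolic boundary and

$$\mathsf c=1+(\mathsf c^0-1)\min\{1,(2+U-u)_+\}.$$

Such a solution exists in $L^p(W_0^{1,p})\cap C(L^2)$. Indeed, if $u$ in the formula for $\mathsf c$ is replaced by a given $L^1$ function, the problem is monotone and uniquely solvable [14]. The solution map is continuous in $L^1$ by monotonicity. Its range is relatively compact by the energy estimate and the Aubin–Lions lemma. Schauder's theorem gives a fixed point.

From now on regard $\mathsf c\in[\Lambda^{-1},\Lambda]$ as a fixed function of $(x,t)$, so that the comparison principle holds. We have $u\ge0$. Since $\mathsf c=1$ where $u>U+2$, testing the difference of the equations for $u$ and $U$ with $(u-U-2)_+$ gives $u\le U+2$. Extend the solution by $u=U$ and $\mathsf c=1$ for $t\le0$.

Step 4: *Discontinuity.* Fix $k$, and suppose that $u\le U+1$ a.e. in $B^{\min G_k}\times(t_{k+1},t_k)$. Then $\mathsf c=\mathsf c^0$ during this time interval. We show by induction on $j\in G_k$ that

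$$u\ge l_j:=c_1\sum_{i\in G_k,\ i<j}\lambda_i\qquad\text{in }B^j\times(\inf I_j,t_k). \tag{7.7}$$

For the first index this is the bound $u\ge0$. Assume (7.7) for $j$. Comparison with $l_j+w_j$ gives

$$u(\cdot,t')\ge l_j+2c_1\lambda_j\quad\text{in }B_{\rho_j/2}(x_j),\qquad\text{where }t'=\sup I_j. \tag{7.8}$$

For $t'<t<t_k$ we have $\mathsf c=1$ outside $B^{j+1}$. The function

$$l_j+2c_1\lambda_j\,\phi\Big(\frac{x-x_j}{\rho_j}\Big)-\Gamma_j(t-t')$$

has zero spatial gradient on $B^{j+1}$, so it is a subsolution in $B_{\rho_j/2}(x_j)\times(t',t_k)$. By (7.7) and (7.8), it lies below $u$ on the parabolic boundary. Comparison and (7.6) give (7.7) for $j+1$.

For the last index of $G_k$, inequality (7.8) contradicts $u\le U+2$.

Hence, for every $k$, we have $u>U+1$ on a subset of $B^{\min G_k}\times(t_{k+1},t_k)$ of positive measure. These cylinders converge to $(x_\infty,0)$, while $u=U$ for $t<0$. The essential oscillation of $u$ is therefore at least $1$ in every neighbourhood of $(x_\infty,0)$. ∎
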